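# Quantum dissipation with polynomial environment couplings: A convergent dissipaton equation of subpolynomial size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact treatments of nonlinear bath couplings are presently stochastic averages or infinite hierarchies, with no bound on the effort needed for a given accuracy. In this work, we construct a finite, deterministic and completely positive dissipaton equation for polynomial couplings, and prove an error bound for it. The coupling strength is restricted only by thermodynamic stability. Let $\varepsilon$ be the error allowed up to time $t_*$, and $L=\ln[(2+t_*)/\varepsilon]$. For analytic Ohmic baths with an exponential cutoff, dimension $\exp[O(L^{3/4})]$ suffices for couplings of any degree. This grows more slowly than every power of $t_*/\varepsilon$. For quadratic coupling to a Brownian-oscillator bath without cutoff, dimension $\exp[O(L^3)]$ suffices. The key step is a bound on the solvation coordinate that holds uniformly in time. The results are illustrated analytically with a two-state transfer model.

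## I. INTRODUCTION

The influence functional [1], the hierarchical equations of motion [2] and the dissipaton equation of motion (DEOM) [3] describe a harmonic bath exactly when the coupling is linear in the bath coordinates. State-dependent frequencies, Duschinsky rotations and anharmonic solvation lead to couplings of higher degree. For a single dissipative mode, the total Hamiltonian is then

$$
H_{\rm T}=h_{\rm B}+W(\hat x_{\rm B}),\qquad W(x)=H_{\rm S}+\sum_{r=1}^{m}\hat Q_r x^r . \tag{1}
$$

Here $h_{\rm B}=\frac12\sum_j\omega_j(\hat p_j^2+\hat x_j^2)$ and $\hat x_{\rm B}=\sum_jc_j\hat x_j$. The operators $H_{\rm S}$ and $\hat Q_r$ are Hermitian $d\times d$ matrices that need not commute, and $m\ge2$.

Chen, Wang, Xu and Yan [4] linearized the quadratic term with Hubbard–Stratonovich fields and propagated a stochastic-fields-dressed DEOM (SFD–DEOM) for each realization. Their method has no error bound, and the sampling variance in their tests grows with time. Deterministic alternatives include the extended DEOM for quadratic [5,6] and higher couplings [7], and purified pseudomodes [8]. Recently, Su and Wang [9] derived the polynomial hierarchy from explicit bath operators, and Zhu *et al.* [10] recast it as a single master equation. These formulations are infinite-dimensional. To our knowledge, no truncation of them has been proved to converge for a continuous thermal bath.

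Much more is known for linear coupling. There are error bounds for changes of the bath [11], convergence theorems [12,13], and Lindblad representations with coupled modes [14,15]. Trowbridge [16, Theorem 9] obtained the cost $\exp[O(L^3)]$ for a broad class of thermal baths. In such models the force on the bath is bounded. In Eq. (1), the force $-W'(\hat x_{\rm B})$ grows with the displacement it produces. The boson-truncation bounds of Tong *et al.* [17] do not apply either. They require an interaction that grows more slowly than the occupation number, which already fails at $m=2$.

In this work, we control the unbounded force through the invariance of the total Gibbs state. The polynomial coupling can then be replaced by a short Fourier sum, with no stochastic field, and the occupation of every dissipaton can be bounded. Section II A states the results. Sections II B and II C remove the unbounded coupling, Secs. II D and II E construct the equation and bound its error, and Sec. II F specifies the dissipatons. Section III treats the model of Ref. [4], and Sec. IV is a summary. We set $\hbar=1$, fix a unit of frequency, and take $0<\beta=1/(k_BT)<\infty$.

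## II. THEORY

### A. Setup and main results

The initial state is $\rho_{\rm S}(0)\otimes e^{-\beta h_{\rm B}}/Z_{\rm B}$. In terms of the spectral density $J(\omega)=-J(-\omega)$, the bath spectrum, correlation function and static susceptibility are

$$
S(\omega)=\frac{J(\omega)}{\pi(1-e^{-\beta\omega})},\quad
C_{\rm B}(t)=\int\! d\omega\,S(\omega)e^{-i\omega t},\quad
\chi=\frac2\pi\int_0^\infty\! d\omega\,\frac{J(\omega)}{\omega}. \tag{2}
$$

The least bath potential energy at fixed $\hat x_{\rm B}=x$ is $x^2/(2\chi)$. We assume throughout the stability condition

$$
W(x)\ge-b-\tfrac12\mu x^2\quad\text{for all real }x,\qquad 0\le\mu\chi<1, \tag{3}
$$

for some constants $b$ and $\mu$. Three conditions on the bath will be used.

- **(A)** $S$ is analytic and free of zeros in a strip $|{\rm Im}\,\omega|\le y_0$, and $S'/S$ is bounded there. On the real axis, $S(\omega)\le Ce^{-\theta|\omega|}$ with $\theta>0$.
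- **(B)** $\sqrt S$ continues analytically from the two half-axes to the sectors $|\arg(\pm\omega)|\le\vartheta$, for some $0<\vartheta<\pi/2$. In these sectors, $|S(\omega)|\le C|\omega|^{-1}\min(|\omega|,|\omega|^{-1})^{2\sigma}$ with $\sigma>0$.
- **(E)** $\int d\omega\,e^{2\theta_0|\omega|}S(\omega)<\infty$ for some $\theta_0>0$.

Condition (A) implies (E). Either (A) or (B) makes $C_{\rm B}(0)$ and $\chi$ finite.

The exact $\rho_{\rm S}(t)$ is defined as the limit over finite baths whose $C_{\rm B}(t)$ and $\chi$ converge to Eq. (2). When (E) is used, it is required uniformly along the sequence. The existence of this limit is part of the result. The letters $C$ and $c$ denote positive constants that may change from line to line. They depend on $W$, $J$ and $\beta$, but not on time, the initial system state, the number of bath oscillators, or the accuracy parameter $q$.

**Theorem 1.** *Assume (A). For every integer $q\ge2$ there is a time-independent Lindblad equation, Eq. (18) below, whose reduced solution $\rho_{\rm S}^{[q]}$ satisfies*

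$$
\big\|\rho_{\rm S}(t)-\rho_{\rm S}^{[q]}(t)\big\|_1\le C(1+t)^2e^{-cq} \tag{4}
$$

*for all $t\ge0$. Its Hilbert space has dimension $D\le\exp(Cq^{3/4})$.*

**Theorem 2.** *Assume (B), together with either $m=2$ or (E). For every $q\ge2$ and $t_*>0$, an equation of the same form satisfies Eq. (4) for $0\le t\le t_*$, with $\ln D\le Cq^2[q+\ln(2+t_*)]$.*

Taking $q=O(L)$ gives the dimensions quoted in the abstract. It suffices to prove both theorems for large $q$ and, by convexity, for a pure initial system state $\psi$.

We use the thermofield purification. For a finite bath, regard $\Psi_0=\psi\otimes e^{-\beta h_{\rm B}/2}/\sqrt{Z_{\rm B}}$ as a Hilbert–Schmidt operator from the bath space to the composite space. It evolves as $\Psi(t)=e^{-i\mathcal Ht}\Psi_0$, with $\mathcal H\Psi=H_{\rm T}\Psi-\Psi h_{\rm B}$. In the equivalent Fock form, $\Psi_0$ is $\psi$ times the vacuum, and

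$$
\mathcal H=\mathcal H_0+W(\hat x_F),\quad
\mathcal H_0=\int\! d\omega\,\omega\,\hat a^\dagger(\omega)\hat a(\omega),\quad
\hat x_F=\hat a(F)+\hat a^\dagger(F). \tag{5}
$$

Here $\hat a^\dagger(F)=\int d\omega\,F(\omega)\hat a^\dagger(\omega)$ and $|F|^2=S$. For a finite bath, the integrals are sums over $\pm\omega_j$. The phase of $F$ is free, since it can be absorbed into $\hat a(\omega)$.

### B. Confinement of the solvation coordinate

Energy conservation has been used before to limit field amplitudes [18]. Here it is applied to the energy injected at $t=0$, which stays finite as the bath grows. We combine it with the vector $e^{-\beta\mathcal H/2}\Psi_0$, familiar from the perturbation theory of thermal states [19]. Let $\Pi_R$ be the projector onto $|\hat x_{\rm B}|>R$.

**Lemma 1.** *Consider a finite bath. Replace $W$ in Eq. (1) by any smooth Hermitian $U(x)$ that obeys Eq. (3) and $\|U(x)\|\le C(1+|x|)^m$. Then, for all $t$ and all $R\ge1$,*

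$$
\|\Pi_R\Psi(t)\|\le CR^{-2}. \tag{6}
$$

*If $U=W$ and (E) holds, then*

$$
\|\Pi_R\Psi(t)\|\le C\exp(-cR^{4/m}). \tag{7}
$$

*Proof.* We start from equilibrium. In the imaginary-time path integral of the bare bath, $x_{\rm B}(\tau)$ is a centered periodic Gaussian process. Its covariance has the eigenvalues

$$
\chi_n=\sum_j\frac{c_j^2\omega_j}{\omega_j^2+(2\pi n/\beta)^2}\le\chi,\qquad \sum_{n\in\mathbb Z}\chi_n=\beta C_{\rm B}(0).
$$

By Eq. (3), the time-ordered exponential of $-\int_0^\beta U\,d\tau$ has norm at most $\exp(\beta b+\frac\mu2\int_0^\beta x_{\rm B}^2\,d\tau)$. Weighting the paths by the quadratic factor gives a Gaussian measure of total mass

$$
\prod_n(1-\mu\chi_n)^{-1/2}\le\exp\frac{\mu\beta C_{\rm B}(0)}{2(1-\mu\chi)} .
$$

After normalization, $x_{\rm B}(0)$ has variance $\beta^{-1}\sum_n\chi_n/(1-\mu\chi_n)\le C_{\rm B}(0)/(1-\mu\chi)$. The Feynman–Kac formula therefore gives, for some $c_0>0$,

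$$
{\rm tr}\big(\Pi_Re^{-\beta H_{\rm T}}\big)/Z_{\rm B}\le Ce^{-2c_0R^2}. \tag{8}
$$

For real $s$,

$$
e^{is\mathcal H}e^{-\beta\mathcal H/2}\Psi_0=Z_{\rm B}^{-1/2}\,e^{-\beta H_{\rm T}/2}\big[e^{isH_{\rm T}}(\psi\otimes1)e^{-ish_{\rm B}}\big].
$$

The bracket is an isometry. By Eq. (8), the image of this vector under $\Pi_R$ has norm at most $Ce^{-c_0R^2}$, whatever the value of $s$.

Now introduce the energy filter

$$
f_E(\mathcal H)=\frac1{1+e^{\beta(\mathcal H-E)}}
=\frac{e^{\beta E/2}}{2}\int\!\frac{ds}{\beta\cosh(\pi s/\beta)}\,e^{is(\mathcal H-E)}e^{-\beta\mathcal H/2}.
$$

The measure in this integral has total mass one. Hence $\|\Pi_Re^{-i\mathcal Ht}f_E(\mathcal H)\Psi_0\|\le Ce^{\beta E/2-c_0R^2}$ for every $t$.

The remainder $1-f_E$ is at most $e^{-\beta E/2}$ at energies below $E/2$, and at most one elsewhere. Choose $E=c_0R^2/\beta$ and apply Markov's inequality to the part above $E/2$. For every integer $n\ge1$, this gives

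$$
\|\Pi_R\Psi(t)\|\le Ce^{-c_0R^2/2}+\Big(\frac{2\beta}{c_0R^2}\Big)^n\|\mathcal H^n\Psi_0\| . \tag{9}
$$

Since $\mathcal H_0\Psi_0=0$, we have $\|\mathcal H\Psi_0\|=\|U(\hat x_{\rm B})\Psi_0\|\le C$. The case $n=1$ is thus Eq. (6).

For Eq. (7), let $\hat G=\int d\omega\,|\omega|\hat a^\dagger(\omega)\hat a(\omega)$ and $\|\Phi\|_v=\|e^{v\hat G}\Phi\|$, with $0\le v\le\theta_0$. We have

$$
e^{v\hat G}\hat x_Fe^{-v\hat G}=\hat a(e^{-v|\omega|}F)+\hat a^\dagger(e^{v|\omega|}F).
$$

By (E), $\|W\Phi\|_v\le Cn^{m/2}\|\Phi\|_v$ on vectors with at most $mn$ quanta. Also, $\mathcal H_0$ commutes with $\hat G$ and $|\mathcal H_0|\le\hat G$, so that $\|\mathcal H_0\Phi\|_{v-\theta_0/n}\le(n/\theta_0)\|\Phi\|_v$. Lowering $v$ from $\theta_0$ to zero in $n$ equal steps yields

$$
\|\mathcal H^n\Psi_0\|\le(n/\theta_0+Cn^{m/2})^n\le(Cn^{m/2})^n .
$$

Insert this in Eq. (9), with $n$ the integer part of a small multiple of $R^{4/m}$. ∎

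### C. Transformation to a bounded coupling

A truncated arcsine series turns a polynomial into a Fourier sum [20]. Write $\arcsin y=\sum_j\xi_jy^{2j+1}$, where the $\xi_j$ are positive and decreasing. For a length $\ell\ge1$, define

$$
X(x)=\ell\sum_{j=0}^{q-1}\xi_j\sin^{2j+1}(x/\ell),\qquad \widetilde W(x)=W(X(x)). \tag{10}
$$

Positivity of the $\xi_j$ gives $|X|\le\min(|x|,\pi\ell/2)$. Thus $\widetilde W$ meets the hypotheses of Lemma 1, with constants independent of $q$ and $\ell$.

Monotonicity of the $\xi_j$ gives $|x-X|\le|x||x/\ell|^{2q}$ for $|x|\le\ell$. Elsewhere, $|x-X|\le2|x|$. Consequently,

$$
\Delta(x)\equiv\|W(x)-\widetilde W(x)\|\le C(1+|x|)^m\min(1,|x/\ell|^{2q}). \tag{11}
$$

The new coupling is a finite sum,

$$
\widetilde W(x)=\sum_{|j|\le2mq}W_je^{ijx/\ell},\qquad
\kappa\equiv\frac{2mq}{\ell},\qquad M\equiv1+\sup_x\|\widetilde W(x)\|\le C\ell^m, \tag{12}
$$

with $\|W_j\|\le M$. Bernstein's inequality, $\|\widetilde W^{(r)}(x)\|\le M\kappa^r$, implies for complex $z$ that

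$$
\|\widetilde W(x+z)-\widetilde W(x)\|\le M(e^{\kappa|z|}-1). \tag{13}
$$

Such couplings have convergent Dyson series made of displacement operators. This property has also been used in the theory of weakly anharmonic oscillators [21]. A tilde will mark the states evolved with $\widetilde W$.

**Lemma 2.** *Suppose either that (E) holds and $\ell\ge q^{m/4}$, or that $m=2$ and $\ell\ge e^q$. Then the continuum limit $\rho_{\rm S}(t)$ exists, and*

$$
\|\rho_{\rm S}(t)-\tilde\rho_{\rm S}(t)\|_1\le C\sqrt t\,e^{-cq}. \tag{14}
$$

*Proof.* Take a finite bath first. The $n$th Dyson term of $\widetilde\Psi(t)$ is a superposition of coherent vectors of amplitude at most $n\kappa\|F\|$. Its total weight is at most $(t\sum_j\|W_j\|)^n/n!$. So $\widetilde\Psi(t)$ lies in the domain of every polynomial in the bath operators. Differentiating $\langle\widetilde\Psi|\Psi\rangle$ gives

$$
\|\Psi(t)-\widetilde\Psi(t)\|^2\le2\int_0^t\! ds\,\big|\langle(W-\widetilde W)\widetilde\Psi(s)|\Psi(s)\rangle\big| .
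$$

In the first case, the integrand is at most $\|\Delta(\hat x_{\rm B})\Psi(s)\|$. Split this norm at $|x|=\ell/2$. Equations (7) and (11) bound it by $C4^{-q}+C\exp(-c\ell^{4/m})$.

In the second case, Eq. (11) gives $\Delta\le C(1+|x|)^3/\ell$. Equation (6) bounds $\langle|\hat x_{\rm B}|^3\rangle$ in both $\Psi(s)$ and $\widetilde\Psi(s)$. The integrand is therefore at most $\|\Delta^{1/2}\widetilde\Psi\|\,\|\Delta^{1/2}\Psi\|\le C/\ell$.

This proves Eq. (14), uniformly over the finite baths. The bath enters the Dyson series for $\tilde\rho_{\rm S}$ only through averages of products of displacement operators. These have modulus at most one and depend continuously on the values of $C_{\rm B}$. By dominated convergence, $\tilde\rho_{\rm S}$ tends to its value in the continuum model, Eq. (5) with $W\to\widetilde W$. Since $q$ is arbitrary, the finite-bath $\rho_{\rm S}(t)$ form a Cauchy sequence, and Eq. (14) passes to the limit. ∎

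From here on, we work in the continuum.

### D. Construction of the dissipaton equation

Choose $\gamma_0,\dots,\gamma_{K-1}$ with $\nu_k={\rm Re}\,\gamma_k>0$. The Takenaka–Malmquist functions

$$
\varphi_k(\omega)=\frac{\sqrt{\nu_k/\pi}}{\gamma_k-i\omega}\prod_{j<k}\Big(1-\frac{2\nu_j}{\gamma_j-i\omega}\Big) \tag{15}
$$

are orthonormal. They span the proper rational functions with denominator $\prod_k(\gamma_k-i\omega)$. The operators $\hat a_k=\hat a(\varphi_k)$ are orthonormal versions of the dissipatons of Ref. [9], and they form a cascade in the sense of Ref. [22].

Telescoping the product in Eq. (15) gives

$$
i\omega\varphi_k=\sum_jA_{jk}\varphi_j-\sqrt{\nu_k/\pi},\qquad
A_{jk}=\begin{cases}2\sqrt{\nu_j\nu_k},&j<k,\\ \gamma_k,&j=k,\\ 0,&j>k.\end{cases} \tag{16}
$$

Let $\check f(s)=(2\pi)^{-1/2}\int d\omega\,f(\omega)e^{i\omega s}$. Free evolution, $f\to e^{-i\omega t}f$, translates $\check f$ to the right. Each $\check\varphi_k$ is supported on $s<0$, where Eq. (16) reads $d\check\varphi_k/ds=\sum_jA_{jk}\check\varphi_j$. For $t\ge0$, therefore,

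$$
e^{-i\omega t}\varphi_k=\sum_j(e^{-tA})_{jk}\varphi_j+(\text{a function supported on }s>0). \tag{17}
$$

In particular, $\|e^{-tA}\|\le1$.

Let $g=\sum_kg_k\varphi_k$ approximate $F$, with error $\eta=\|F-g\|\le1$. We retain the occupation vectors $\mathbf n$ that satisfy

$$
|\mathbf n|\equiv\sum_kn_k\le n_{\max},\qquad \sum_kw_kn_k\le q,
$$

where the weights $w_k\ge0$ are nondecreasing. Weighted index sets of this kind are standard in sparse polynomial approximation [23]. With $P$ the projector onto the retained states, the dissipaton equation is

$$
\dot\rho=-i\big[P\widetilde W(\hat x_g)P,\rho\big]-\hat A\rho-\rho\hat A^\dagger+\hat\Gamma\rho\hat\Gamma^\dagger, \tag{18}
$$

$$
\hat A=\sum_{j\le k}A_{jk}\hat a_j^\dagger\hat a_k,\qquad
\hat\Gamma=\sum_k\sqrt{2\nu_k}\,\hat a_k,\qquad
\hat x_g=\sum_k(g_k^*\hat a_k+g_k\hat a_k^\dagger).
$$

The initial state is $\rho_{\rm S}(0)\otimes|\mathbf0\rangle\langle\mathbf0|$, and $\rho_{\rm S}^{[q]}$ is the partial trace of $\rho$ over the dissipatons.

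Since $\hat A+\hat A^\dagger=\hat\Gamma^\dagger\hat\Gamma$, Eq. (18) has Lindblad form. The operator $\hat A$ never moves a quantum to a higher index, and $\hat\Gamma$ removes one. Both preserve the range of $P$, so the equation closes on that space.

The next lemma is a version of the known equivalence between unitary and Lindblad baths [24].

**Lemma 3.** *Evolve $\Psi_0$ with $\mathcal H_0+P\widetilde W(\hat x_g)P$, and trace out all modes orthogonal to the $\varphi_k$. The result solves Eq. (18).*

*Proof.* By Eq. (17), the span of the $\varphi_k$ and the functions supported on $s>0$ is invariant under forward free evolution. The state remains in the Fock space over this subspace.

For $f$ in the subspace, let $f_\parallel$ be its component along the $\varphi_k$. The partial trace maps a coherent dyad $|f\rangle\langle f'|$ to

$$
\frac{\langle f'|f\rangle}{\langle f'_\parallel|f_\parallel\rangle}\,|f_\parallel\rangle\langle f'_\parallel| ,
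$$

where the brackets are overlaps of coherent states. Free evolution conserves the numerator and sends $f_\parallel$ to $e^{-tA}f_\parallel$, and likewise for $f'$. This is exactly the evolution of the dyad under the last three terms of Eq. (18).

Coherent dyads span a dense subspace, so the partial trace intertwines the two free evolutions. The interaction is bounded and acts only on the system and the $K$ dissipatons. The two Dyson series therefore agree term by term. ∎

### E. Dissipaton moments and the truncation error

Let $\Phi(t)$ be evolved from $\Psi_0$ with the untruncated generator $\mathcal H_0+\widetilde W(\hat x_g)$. For the times under consideration, let $\tau_A$ be an upper bound on $\int_0^t\|e^{-uA}\|\,du$. Set

$$
r_k=\Big(\sum_{j\ge k}|g_j|^2\Big)^{1/2},\qquad \Lambda=\kappa K(1+M\tau_A).
$$

We write $\hat a^{\mathbf n}=\prod_k\hat a_k^{n_k}$ and $\mathbf n!=\prod_kn_k!$. The following estimate uses an exponentiated pull-through formula [25].

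**Lemma 4.** *For $\Phi'=\Phi(t)$ and for $\Phi'=\widetilde W(\hat x_g)\Phi(t)/M$,*

$$
\|\hat a^{\mathbf n}\Phi'\|\le e^3\,\mathbf n!\prod_k(\Lambda r_k)^{n_k}. \tag{19}
$$

*Moreover, $\|\hat a(f)\Phi(t)\|\le M\kappa t\|f\|\|g\|$ for every $f\in L^2(\mathbb R)$.*

*Proof.* With $g^u=e^{-i\omega u}g$, we have

$$
\Phi(t)=\mathcal T\exp\Big[-i\int_0^t\! ds\,\widetilde W(\hat x_{g^{t-s}})\Big]\Psi_0 .
$$

Apply $e^{\hat a(f)}$ and commute it through each Dyson term to the vacuum. This shifts $\hat x_{g^u}$ by the number $z(u)=\langle f,g^u\rangle$. The series converges locally uniformly in $f$, so Taylor coefficients may be taken term by term.

The first-order coefficient is an integral of $z\widetilde W'$ between unitary operators. This gives the last assertion. For the full exponential, treat the shift as a perturbation of the unitary evolution. Equation (13) yields

$$
\|e^{\hat a(f)}\Phi(t)\|\le\exp\Big[M\int_0^t\! du\,\big(e^{\kappa|z(u)|}-1\big)\Big]. \tag{20}
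$$

Now take $\hat a(f)=\sum_kz_k\hat a_k$. By Eq. (17), $z(u)=\sum_kz_k(e^{-uA}g)_k$. Because $A$ is upper triangular, $|(e^{-uA}g)_k|\le\|e^{-uA}\|r_k$. On the polydisc $|z_k|\le1/(\Lambda r_k)$, it follows that

$$
\kappa|z(u)|\le\frac{\|e^{-uA}\|}{1+M\tau_A}\le1 .
$$

Since $e^y-1\le2y$ on $[0,1]$, the right side of Eq. (20) is at most $e^2$. An extra factor $\widetilde W(\hat x_g)/M$ is shifted by $z(0)$ and contributes at most $e$. Cauchy's estimate on the polydisc gives Eq. (19). If some $r_k=0$, let the corresponding radius tend to infinity. ∎

On number states whose occupations are all at least $n_k$, we have $(\hat a^{\mathbf n})^\dagger\hat a^{\mathbf n}\ge\mathbf n!$. The squared norm of $\Phi'$ on these states is thus at most

$$
e^6\,\mathbf n!\prod_k(\Lambda r_k)^{2n_k}. \tag{21}
$$

For the total occupation $\hat N=\sum_k\hat a_k^\dagger\hat a_k$, use the identity

$$
\hat N(\hat N-1)\cdots(\hat N-q+1)=\sum_{|\mathbf n|=q}\frac{q!}{\mathbf n!}(\hat a^{\mathbf n})^\dagger\hat a^{\mathbf n}.
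$$

The sum has at most $K^q$ terms, and $r_k\le\|g\|$. By Eq. (19), its expectation is at most $e^6(q^2K\Lambda^2\|g\|^2)^q$. We choose

$$
n_{\max}=q+\big\lceil q^3K\Lambda^2\|g\|^2\big\rceil . \tag{22}
$$

The squared norm of $\Phi'$ on $\hat N>n_{\max}$ is then at most $e^6q^{-q}$.

We can now collect the errors. First consider the replacement of $F$ by $g$, and put $f=F-g$. The Weyl relation gives, for $|\kappa'|\le\kappa$,

$$
\|(e^{i\kappa'\hat x_F}-e^{i\kappa'\hat x_g})\Phi\|\le\kappa\|\hat x_f\Phi\|+\kappa^2\|g\|\eta .
$$

Here $\|\hat x_f\Phi\|\le2\|\hat a(f)\Phi\|+\eta$, which Lemma 4 controls. Summing over Eq. (12) and applying Duhamel's formula,

$$
\|\widetilde\Psi(t)-\Phi(t)\|\le C(1+t)^2qM^2(1+\kappa)^2\eta .
$$

Next, let $\delta$ bound $\|(1-P)\Phi'\|^2$ for both choices of $\Phi'$, at all times up to $t$. Then

$$
\|(\widetilde W-P\widetilde WP)\Phi\|\le\|(1-P)\widetilde W\Phi\|+M\|(1-P)\Phi\|\le2M\sqrt\delta .
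$$

By Duhamel's formula, the truncation changes the state vector by at most $2Mt\sqrt\delta$. The trace-norm distance of reduced states is at most twice the distance of the vectors. With Lemmas 2 and 3, we arrive at

$$
\big\|\rho_{\rm S}(t)-\rho_{\rm S}^{[q]}(t)\big\|_1\le C\sqrt t\,e^{-cq}+C(1+t)^2qM^2(1+\kappa)^2\eta+4Mt\sqrt\delta . \tag{23}
$$

### F. Choice of dissipatons

#### 1. Proof of Theorem 1

We may assume $y_0\le1/2$. Choose

$$
\ell=q^{m/4},\qquad \gamma_k=1,\qquad K=q^3,\qquad
w_k=\begin{cases}0,&k<\ln^7q,\\ k^{1/3},&k\ge\ln^7q.\end{cases} \tag{24}
$$

Then $M$ and $\kappa$ are bounded by powers of $q$. With $\gamma_k=1$, the $\check\varphi_k$ for all $k\ge0$ are the Laguerre basis of the functions on $s<0$.

*The phase of $F$.* We need $\check F$ to be almost entirely supported on $s<0$. It cannot be exactly so, because $\int d\omega\,\ln S/(1+\omega^2)$ diverges. We therefore use the outer-function formula with an additional subtraction. Put $u=\ln S$, which is Lipschitz by (A). For ${\rm Im}\,z>0$, define

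$$
F_0(z)=\exp\Big\{\frac1{2\pi i}\int\! d\omega\,u(\omega)\Big[\frac1{\omega-z}-\frac{\omega+z}{1+\omega^2}\Big]\Big\}. \tag{25}
$$

The bracket is $O(|\omega|^{-3})$, so the integral converges. Write $z=\omega'+iy$ and $p_y(\omega)=y/[\pi(\omega^2+y^2)]$. Then

$$
\ln|F_0(z)|^2-u(\omega')+yu(0)=\int\! d\omega\,\Big\{[u(\omega)-u(\omega')]\,p_y(\omega-\omega')-y[u(\omega)-u(0)]\,p_1(\omega)\Big\}.
$$

Let $\varrho=2(1+|z|)$. On $|\omega|\le\varrho$, the Lipschitz bound gives a contribution of at most $Cy\ln(1+4\varrho^2/y^2)+Cy\ln(1+\varrho^2)$.

On $|\omega|>\varrho$, regroup the integrand as

$$
[u(\omega)-u(0)][p_y(\omega-\omega')-yp_1(\omega)]+[u(0)-u(\omega')]\,p_y(\omega-\omega').
$$

The difference of the kernels is $O(y\varrho/|\omega|^3)$. Each term is thus $O(y\varrho/\omega^2)$ and contributes $O(y)$. Altogether,

$$
\big|\ln|F_0(\omega'+iy)|^2-\ln S(\omega')\big|\le C[1+y\ln(2+|z|)]. \tag{26}
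$$

On the real axis, Plemelj's formula gives $|F_0|^2=S$. The relation $F_0(z)=S(z)/F_0(z^*)^*$ continues $F_0$ analytically down to ${\rm Im}\,z=-y_0$. In that strip, $|S(z)|\le CS(\omega')$.

Use the upper bound in Eq. (26) for $y\ge0$ and the lower bound for $y<0$. The resulting powers of $|\omega'|$ can be absorbed into the exponential decay of $S$. This gives

$$
|F_0(\omega'+iy)|\le Ce^{-\theta|\omega'|/3}(2+|y|)^{C|y|},\qquad y\ge-y_0 . \tag{27}
$$

We take $F(\omega)=e^{i\omega\tau}F_0(\omega)$ with $\tau=\ln^2q$, and $g_k=\langle\varphi_k,F\rangle$.

*The expansion coefficients.* For $s>0$, move the Fourier contour to ${\rm Im}\,\omega=q$. Equation (27) gives $|\check F(s)|\le C(2+q)^{Cq}e^{-q(s+\tau)}$. The part of $\check F$ on $s>0$ therefore has norm at most $Ce^{-q}$.

For the coefficients, we have

$$
\langle\varphi_k,F\rangle=\frac1{\sqrt\pi}\int\! d\omega\,\frac{F(\omega)}{1+i\omega}\Big(\frac{\omega+i}{\omega-i}\Big)^k .
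$$

Move this contour to ${\rm Im}\,\omega=-y_0$. There the ratio in parentheses has modulus at most $\exp[-2y_0/(\omega'^2+4)]$. Splitting the integral at $|\omega'|=k^{1/3}$ gives $|\langle\varphi_k,F\rangle|\le Ce^{y_0\tau}e^{-ck^{1/3}}$ for every $k\ge0$. Hence

$$
r_k\le C\exp(y_0\ln^2q-ck^{1/3}),\qquad \eta\le Ce^{-cq}. \tag{28}
$$

*The memory time.* For the choice (24), $A=(1+B)(1-B)^{-1}$, where $B$ is the shift matrix with $B_{k-1,k}=1$. Conjugation by ${\rm diag}(3^k)$ replaces $B$ with $B/3$. For any vector $v$,

$$
{\rm Re}\,\langle(1-B/3)v,(1+B/3)v\rangle\ge\tfrac89\|v\|^2\ge\tfrac12\|(1-B/3)v\|^2 .
$$

The conjugated matrix thus has Hermitian part at least $1/2$, and $\|e^{-uA}\|\le\min(1,3^Ke^{-u/2})$. We may take $\tau_A=5K$ for all $t$. Then $\Lambda$ and $n_{\max}$ are bounded by powers of $q$, independently of time.

*The weighted truncation.* For $k\ge\ln^7q$, the term $k^{1/3}$ dominates $\ln^2q$ in Eq. (28). There is thus a constant $c_1>0$ such that, for large $q$ and all these $k$,

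$$
(q+1)\Lambda^2r_k^2\le e^{-2c_1w_k}.
$$

Suppose an occupation vector violates the weighted condition. It then dominates a minimal $\mathbf n$ with $\mathbf w\cdot\mathbf n>q$. This $\mathbf n$ is supported on $k\ge\ln^7q$, where $w_k\ge1$. So $|\mathbf n|\le q+1$ and $\mathbf n!\le(q+1)^{|\mathbf n|}$. Summing Eq. (21) over all such $\mathbf n$ gives

$$
\delta\le e^6q^{-q}+e^6e^{-c_1q}\prod_{k\ge1}\big(1-e^{-c_1k^{1/3}}\big)^{-1}\le Ce^{-cq}.
$$

Together with Eqs. (23) and (28), this proves Eq. (4).

*The dimension.* The modes with $w_k=0$ contribute at most $(n_{\max}+1)^{1+\ln^7q}=\exp[O(\ln^8q)]$ states. For any $v>0$, the number of states of the other modes is at most

$$
e^{vq}\prod_{k\ge1}\big(1-e^{-vk^{1/3}}\big)^{-1}\le\exp\Big(vq+\frac{\pi^4}{15v^3}\Big).
$$

Here the logarithm of the product has been bounded by the corresponding integral over $k>0$. Setting $v=q^{-1/4}$ gives

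$$
D\le d\,\exp\big[8q^{3/4}+O(\ln^8q)\big].
$$

This completes the proof. ∎

#### 2. Proof of Theorem 2

Choose $\ell=e^q$, $w_k=0$ and $\tau_A=t_*$. Lemma 2 applies under either hypothesis, with $M\le Ce^{mq}$ and $\kappa\le2m$.

Represent $\sqrt{S(\omega)}$ by Cauchy's formula on the four rays that bound the sectors $|\arg(\pm z)|<\vartheta/2$. The arcs at zero and infinity vanish by (B). On each ray, write $z=e^{i\alpha+v}$. Up to a constant, the integrand is

$$
z\sqrt{S(z)}/(z-\omega).
$$

Regard this as a function of $v$ with values in $L^2(d\omega)$. It is analytic for $|{\rm Im}\,v|\le\vartheta/4$, and its norm there is

$$
|z|\sqrt{\pi|S(z)|/|{\rm Im}\,z|}\le Ce^{-\sigma|{\rm Re}\,v|}.
$$

For a decaying function that is analytic and uniformly integrable in a strip of half-width $a$, the trapezoidal rule with step $h$ has error $O(e^{-2\pi a/h})$ [26]. Apply it with $h=1/q'$, and keep the nodes with $|v|\le q'$. The result is a proper rational function with $K=4(2q'^2+1)$ poles, whose $L^2$ error is at most $Ce^{-cq'}$. Taking $q'$ to be a sufficiently large integer multiple of $q$ gives

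$$
K=O(q^2),\qquad \eta\le Ce^{-(2m+1)q}.
$$

Multiply both $\sqrt S$ and its approximant by $\prod_j(\omega-z_j)/(\omega-z_j^*)$, with the product taken over the poles in the upper half-plane. This factor has modulus one on the real axis, so the error is unchanged. Call the two products $F$ and $g$. All poles of $g$ now lie in the lower half-plane. Writing them as $-i\gamma_k$, with multiplicity, puts $g$ in the span of Eq. (15).

Only the total-number truncation is present, so $\delta\le e^6q^{-q}$. Equation (23) then gives Eq. (4). Finally, Eq. (22) gives $\ln(n_{\max}+1)\le C[q+\ln(2+t_*)]$, and $D\le d(n_{\max}+1)^K$. ∎

The construction amounts to the following steps.

1. Choose $q$ from Eq. (4), and form $\widetilde W$ by Eq. (10).
2. Determine $\gamma_k$ and $g_k$ from the bath spectrum, as described above.
3. List the retained occupation vectors, using Eq. (22) and the weights $w_k$.
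4. Assemble Eq. (18). The matrix elements of $e^{ij\hat x_g/\ell}$ are products of the usual one-mode Franck–Condon factors.
5. Exponentiate the generator and trace over the dissipatons.

The generator is a time-independent $D^2\times D^2$ matrix. For $q=O(L)$, its norm times $t_*$ is at most $e^{O(L)}$. Once the $\gamma_k$ and $g_k$ are known, scaling and squaring gives the state at any chosen $t\le t_*$ with a number of operations polynomial in $D$ and $L$. The two asymptotic bounds on the dimension therefore also bound the propagation cost.

## III. ANALYTICAL DEMONSTRATIONS

We first consider the two-state transfer model of Refs. [4,5],

$$
W(x)=\omega_{10}|1\rangle\langle1|+V\big(|1\rangle\langle0|+|0\rangle\langle1|\big)+|1\rangle\langle1|\,(\alpha_0+\alpha_1x+\alpha_2x^2),
$$

with the Brownian-oscillator spectral density

$$
J(\omega)=\frac{\zeta\omega_{\rm B}\omega}{(\omega_{\rm B}^2-\omega^2)^2+\zeta^2\omega^2}. \tag{29}
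$$

Here $\alpha_2=\omega_{\rm B}(\theta_{\rm B}^2-1)/2$, where $\theta_{\rm B}$ is the ratio of the solvation frequencies in the two states.

Equation (29) is the imaginary part of $\omega_{\rm B}/(\omega_{\rm B}^2-\omega^2-i\zeta\omega)$, so $\chi=1/\omega_{\rm B}$. Condition (3) holds with any $\mu$ strictly between $\max(0,-2\alpha_2)$ and $\omega_{\rm B}$. Such a $\mu$ exists exactly when

$$
1+2\alpha_2\chi=\theta_{\rm B}^2>0 .
$$

Otherwise the potential of state $|1\rangle$ does not confine the solvation coordinate. In this model, Eq. (3) thus admits the whole physical range.

In sufficiently narrow sectors, $S$ has neither zeros nor poles. It is bounded near the origin and is $O(|\omega|^{-3})$ at infinity, so (B) holds with $\sigma=1/2$. Theorem 2 therefore covers all five cases simulated in Ref. [4]. It equally covers every other positive frequency ratio, friction and temperature, and every reorganization energy.

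Next, multiply Eq. (29) by ${\rm sech}(\omega/\omega_c)$, with any fixed cutoff $\omega_c$. This lowers $\chi$ and preserves Eq. (3). The function $\omega/(1-e^{-\beta\omega})$, the cutoff and the remaining rational factor each have a bounded logarithmic derivative in a thin strip. Condition (A) holds, and Theorem 1 applies. The same argument works for $J=\omega R(\omega)\,{\rm sech}(\omega/\omega_c)$, with any even rational $R$ that is finite and positive on the real axis.

Anharmonic terms are included in the same way. Add $|1\rangle\langle1|(\alpha_3x^3+\alpha_4x^4)$ with $\alpha_4>0$. Then Eq. (3) holds with $\mu=0$ for all $\alpha_1$, $\alpha_2$ and $\alpha_3$, including double-well solvation potentials. The guarantees for stable couplings are collected below.

| Bath | Coupling degree | Sufficient $\ln D$ |
|---|---|---|
| Ohmic, Drude or Brownian form times ${\rm sech}(\omega/\omega_c)$ | any | $O(L^{3/4})$ |
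| $J\propto\omega^se^{-\omega/\omega_c}$ for $\omega>0$, any $s>0$ | any | $O(L^3)$ |
| Brownian oscillator, Eq. (29) | quadratic | $O(L^3)$ |

An average over independent trajectories with nonzero variance, as in SFD–DEOM, needs at least of order $\varepsilon^{-2}$ samples. Theorem 1 is asymptotically below this cost even at fixed time. Theorem 2 is not, and its gain is the guaranteed dependence on $t_*$. It attains, for nonlinear couplings, the exponent that Ref. [16] established for linear ones.

## IV. SUMMARY

We have constructed a finite Lindblad equation for a system coupled polynomially to a thermal harmonic bath, with a proven error at every coupling strength that satisfies the stability condition. Invariance of the Gibbs state confines the solvation coordinate at all times. This permits a bounded Fourier coupling, for which all dissipaton moments obey explicit estimates. The resulting dimension is subpolynomial in time and inverse error for analytic Ohmic baths with an exponential cutoff. It is quasipolynomial for the Brownian-oscillator model for which SFD–DEOM was introduced.

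The bounds are asymptotic. Their constants may be large at low temperature or near the stability boundary, and no numerical tests are reported. We have treated one solvation coordinate and a factorized initial state. Our results do not establish convergence of the conventional tier truncation of the extended DEOM. For baths with algebraic high-frequency tails, couplings beyond second degree and a subpolynomial bound remain open.
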